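\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fz}{\mathfrak z}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\RR}{\mathbf R}
\newcommand{\HH}{\mathbf H}
\newcommand{\OO}{\mathbf O}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\begin{center}
\large\textbf{An elementary proof of Helgason's refined support theorem
for horocycles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The subject of this note is the horocycle transform on a symmetric space
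$X=G/K$. Here $G$ is a noncompact semisimple Lie group, connected and
with finite center, and $K$ is maximal compact in $G$. Helgason showed
in \cite[Theorem~6.5]{He05} that the support of a test function on $X$
is controlled by the horocycles belonging to a single Weyl chamber. We
take this as the main theorem of \cite{He05} and prove it, in every
rank, without harmonic analysis. Besides the structure theory of $G$,
the proof uses only the uniqueness theorem for linear ordinary
differential equations and the Weierstrass approximation theorem. In
particular, the older support theorem which it refines is not assumed.

The theorem is stated and compared with earlier work in \S2, and proved
in \S\S3--4. In \S\S5--6 we add short proofs of two independent results
of \cite{He05}, the X-ray inversion formula and the Riemann--Lebesgue
lemma. The identities for the Abel transform in that paper are not
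treated.

\medskip
\noindent\emph{Notation.} The letters $\E$ and $\D$ indicate smooth
functions and smooth functions of compact support. We fix an Iwasawa
decomposition $G=KAN$, with Lie algebras $\fg,\fk,\fa,\fn$, Cartan
involution $\theta$, open positive chamber $\fa^+$ and Weyl group $W$.
As usual $o=eK$, the group $M$ with Lie algebra $\fm$ is the centralizer
of $A$ in $K$, and $2\rho$ is the sum of the positive roots with
multiplicity. The Killing form $\langle\ ,\ \rangle$ gives the distance
$d$ on $X$ and identifies $\fa^*$ with $\fa$.

\section{Support theorems for the horocycle transform}

The map $(n,H)\to n\exp H\cdot o$ is a diffeomorphism of $N\times\fa$
onto $X$, and in these coordinates the invariant measure is
$dx=e^{-2\rho(H)}\,dn\,dH$. The horocycle transform of $f\in\D(X)$ is
the function $g\to\int_N f(gn\cdot o)\,dn$ on $G$. Its value on the
coset $k\exp H\,N$ will be written
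\begin{equation}\label{eq:radon}
 \hat f(k,H)=\int_N f(k\exp H\,n\cdot o)\,dn
 =e^{-2\rho(H)}\int_N f(kn\exp H\cdot o)\,dn .
\end{equation}
We recall the inequality
\begin{equation}\label{eq:dist}
 d(o,kn\exp H\cdot o)\geq |H| .
\end{equation}
Indeed, for $H\in\fa$ and $Z\in\fn$ the tangent vector at $o$ defined by
$H+Z$ is the orthogonal sum $H+\frac12(Z-\theta Z)$. Since $NA$ acts
transitively by isometries, the map $n\exp H\cdot o\to H$ therefore does
not increase lengths.

By \eqref{eq:dist}, if $f(x)=0$ for $d(o,x)>R$, then $\hat f(k,H)=0$ for
$|H|>R$. The converse is Helgason's support theorem of 1973
\cite[Lemma~8.1]{He73}. Its refinement reads as follows.

\begin{theorem}[{\cite[Theorem~6.5]{He05}}]\label{th:main}
Let $f\in\D(X)$ and $R\geq0$. Assume that
\begin{equation}\label{eq:hyp}
 \hat f(k,H)=0\qquad\text{whenever } k\in K,\ H\in\fa^+,\ |H|>R .
\end{equation}
Then $f(x)=0$ for $d(o,x)>R$. Consequently $\hat f(k,H)=0$ for all
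$k\in K$ and all $H\in\fa$ with $|H|>R$.
\end{theorem}

The argument in \cite{He05} rests on three substantial results: the
description of the range of $f\to\hat f$ on each $K$-type, Kostant's
factorization of the determinants of the matrices $Q^\delta$ occurring
in that description, and the theorem of 1973. The latter, which also
allows functions of sufficiently rapid decrease, was obtained from
Paley--Wiener theory on $X$. Gonzalez and Quinto \cite{GQ} approached it
by analytic microlocal analysis. Kuit \cite{Ku} extended it to convex
sets and to reductive symmetric spaces by Fourier inversion and a shift
of contour. For real hyperbolic space there are more direct methods, due
to Lax and Phillips and to Helgason; see \cite[\S6]{He05} and
\cite{He10}.

We use none of these results. In \S3 we show that, off a convex set
carrying $\hat f$, all polynomial moments of $f$ along horocycles
vanish. This already settles rank one. In \S4 the walls of the chamber
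are handled by induction on the rank.

The ingredients have classical models. For the Euclidean Radon
transform, the idea of producing higher moments by differentiation
appears in Helgason \cite{He65} and Strichartz \cite{St}. Our use of the
Casimir operator imitates the familiar recursions for highest weight
modules and for Harish-Chandra's expansion of the spherical functions
\cite[Ch.~IV, \S5]{He84}. The partial integration in \S4 is
Harish-Chandra's descent to a Levi subgroup; Radon transforms attached
to parabolic subgroups are also studied in \cite{Ku}.

\section{Moments along horocycles}

Choose a basis $Z_1,\dots,Z_q$ of $\fn$ consisting of root vectors, with
roots $\alpha_1,\dots,\alpha_q$, such that the vectors $Y_i=-\theta Z_i$
satisfy $\langle Z_i,Y_j\rangle=\delta_{ij}$. A \emph{polynomial} on $N$
is a polynomial in the coordinates $z_i$ of $n=\exp\sum z_iZ_i$. For
$\nu\in\fa^*$ let $P_\nu$ be the space of polynomials $p$ with
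\[
 p(ana^{-1})=e^{\nu(\log a)}p(n),\qquad a\in A,\ n\in N .
\]
It is spanned by the finitely many monomials
$z_1^{d_1}\cdots z_q^{d_q}$ with $\sum d_i\alpha_i=\nu$. Thus the
$P_\nu$ span all polynomials, $P_0$ consists of the constants, and
$P_\nu=0$ unless $\nu$ is a sum of simple roots. The number of terms in
this sum is the \emph{height} of $\nu$.

For a function $u$ on $G$ and $Y\in\fg$ put
\[
 (Yu)(g)=\frac{d}{dt}\Big|_{0}u(\exp(-tY)g),\qquad
 (\tilde Yu)(g)=\frac{d}{dt}\Big|_{0}u(g\exp tY),
\]
and use the same notation on the group $N$. Multiplication in $N$ is
polynomial, so $Z_i$ and $\tilde Z_i$ map $P_\nu$ into
$P_{\nu-\alpha_i}$. The group $M$ acts on $P_\nu$ by
$(m\cdot p)(n)=p(m^{-1}nm)$. We view functions on $X$ as right
$K$-invariant functions on $G$, and for $\varphi\in\E(\fa)$ we define
$p\otimes\varphi\in\E(X)$ by
\[
 (p\otimes\varphi)(n\exp H\cdot o)=p(n)\varphi(H).
\]
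Let $\partial_\nu$ denote the derivative on $\fa$ along the vector
$\nu$.

\begin{lemma}\label{lem}
There is a linear map $T:P_\nu\to P_\nu$ such that, for all $p\in P_\nu$
and $\varphi\in\E(\fa)$,
\begin{equation}\label{eq:key}
 p\otimes\partial_\nu\varphi+Tp\otimes\varphi
 =\sum_i\Big((\tilde Z_i^{\,2}p)\otimes e^{2\alpha_i}\varphi
   -Y_i\big((Z_ip)\otimes\varphi\big)\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $H_1,\dots,H_\ell$ be an orthonormal basis of $\fa$. The Casimir
element of $\fg$ is
\[
 \Omega=\sum_jH_j^2+\Omega_\fm+\sum_i(Z_iY_i+Y_iZ_i),
\]
where $\Omega_\fm$ is a homogeneous quadratic expression in elements of
$\fm$. Also $\sum_i[Z_i,Y_i]=2H_\rho$, where $H_\rho\in\fa$ corresponds
to $\rho$. Since $\Omega$ is an $\mathrm{Ad}(G)$-invariant symmetric
tensor of degree two, $\Omega u=\tilde\Omega u$ for all $u\in\E(G)$. We
compute both sides for $u=p\otimes\varphi$. Let $\Delta$ be the
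Laplacian on $\fa$.

For $\tilde\Omega u$, write the last sum in $\Omega$ as
$2\sum Z_iY_i-2H_\rho$. As $\fm\subset\fk$ and $Z_i-Y_i\in\fk$, we have
$\tilde\Omega_\fm u=0$ and $\tilde Y_iu=\tilde Z_iu$. From
$\exp H\exp tZ_i=\exp(te^{\alpha_i(H)}Z_i)\exp H$ we then get
\[
 \tilde\Omega u=p\otimes(\Delta-2\partial_\rho)\varphi
 +2\sum_i(\tilde Z_i^{\,2}p)\otimes e^{2\alpha_i}\varphi .
\]

For $\Omega u$, write the same sum as $2\sum Y_iZ_i+2H_\rho$. Acting
from the left, $\fm$ and $\fn$ affect only the factor $p$, while
$Hu=-p\otimes(\partial_H+\nu(H))\varphi$ for $H\in\fa$. Hence
\[
 \Omega u=p\otimes\big(\Delta-2\partial_\rho+2\partial_\nu
   +\langle\nu,\nu-2\rho\rangle\big)\varphi
 +(\Omega_\fm p)\otimes\varphi
 +2\sum_iY_i\big((Z_ip)\otimes\varphi\big).
\]
Equating the two expressions gives \eqref{eq:key} with
$T=\frac12(\langle\nu,\nu-2\rho\rangle+\Omega_\fm)$.
\end{proof}

\begin{proposition}\label{prop}
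Let $C\subset\fa$ be closed and convex. If $f\in\D(X)$ and
$\hat f(k,H)=0$ for all $k\in K$ and $H\notin C$, then
\[
 f(kn\exp H\cdot o)=0\qquad\text{for } k\in K,\ n\in N,\ H\notin C .
\]
\end{proposition}

\begin{proof}
Let $V$ be the space of all $f\in\D(X)$ satisfying the hypothesis. This
means that $\int_Nf(gn\cdot o)\,dn$ vanishes for $g$ in the open set
$K\exp(\fa\setminus C)N$. Thus $V$ is stable under translation by $K$
and under $f\to Yf$ for $Y\in\fg$. For $f\in V$ and a polynomial $p$,
consider the moment
\[
 m_{f,p}(H)=e^{-2\rho(H)}\int_Nf(n\exp H\cdot o)\,p(n)\,dn .
\]
It belongs to $\D(\fa)$, and
$\int_Xf\,(p\otimes\varphi)\,dx=\int_\fa m_{f,p}\,\varphi\,dH$.

We prove by induction on the height of $\nu$ that $m_{f,p}=0$ outside
$C$ for all $f\in V$ and $p\in P_\nu$. For $\nu=0$ this is the
hypothesis, by \eqref{eq:radon}. Let $\nu\neq0$. Multiply \eqref{eq:key}
by $f$, integrate over $X$, and integrate by parts, using the
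$G$-invariance of $dx$. Since $\varphi$ is arbitrary, we obtain
\[
 -\partial_\nu m_{f,p}+m_{f,Tp}
 =\sum_i\big(e^{2\alpha_i}\,m_{f,\tilde Z_i^2p}+m_{Y_if,\,Z_ip}\big).
\]
The polynomials on the right have smaller height or are zero, and
$Y_if\in V$. Therefore
\begin{equation}\label{eq:ode}
 \partial_\nu m_{f,p}=m_{f,Tp}\qquad\text{outside } C .
\end{equation}
Let $H\notin C$. By convexity, at least one of the two half-lines
$\{H\pm t\nu:t\geq0\}$ misses $C$. As $p$ runs through a basis of
$P_\nu$, \eqref{eq:ode} is a homogeneous linear system of ordinary
differential equations with constant coefficients along this half-line.
The $m_{f,p}$ vanish far out on it, hence also at $H$. This completes
the induction.

For $H\notin C$, the compactly supported function
$n\to f(n\exp H\cdot o)$ is thus orthogonal to every polynomial, and so
is zero by the Weierstrass theorem. The same applies to the
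$K$-translates of $f$.
\end{proof}

\begin{remark}
When $C$ is a ball about $0$, Proposition~\ref{prop} gives the theorem
of 1973 for $f\in\D(X)$. For general $C$ the statement can also be
deduced from Kuit's theorem \cite{Ku} and Kostant's convexity theorem;
our contribution is the proof.
\end{remark}

\section{The support theorem for one Weyl chamber}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We argue by induction on the rank $\ell=\dim\fa$. Suppose the first
conclusion fails, and let $x_0$ be a point of the support of $f$ at
maximal distance $r>R$ from $o$. By the Cartan decomposition,
$x_0=k_0\exp H_0\cdot o$ with $k_0\in K$, $H_0\in\overline{\fa^+}$ and
$|H_0|=r$. Let $S$ be the closure of
\[
 \{H\in\fa:\hat f(k,H)\neq0\text{ for some }k\in K\}.
\]
By \eqref{eq:dist}, $S$ lies in the ball $|H|\leq r$. It suffices to
prove that
\begin{equation}\label{eq:claim}
 H_0\notin S .
\end{equation}
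Indeed, $H_0$ is the only point of this ball with
$\langle H,H_0\rangle\geq r^2$. So \eqref{eq:claim} places the compact
set $S$ in a half-space $C=\{H:\langle H,H_0\rangle\leq c\}$ with
$c<r^2$. By Proposition~\ref{prop}, $f$ then vanishes on the
neighborhood $k_0N\exp(\fa\setminus C)\cdot o$ of $x_0$, a
contradiction.

If $H_0\in\fa^+$, then \eqref{eq:claim} is immediate from
\eqref{eq:hyp}. Since $H_0\neq0$, this covers the case $\ell=1$.

Now let $H_0$ lie on a wall. Let $\fa'$ be the span of the roots
vanishing at $H_0$, and $\fa''$ its orthogonal complement. Then
$H_0\in\fa''$ and $0<\dim\fa'<\ell$. We use the standard structure of
the parabolic subgroup defined by $H_0$ \cite[Ch.~VII, \S7]{Kn}. Let
$\fz$ be the centralizer of $H_0$ in $\fg$, and $G'$ the analytic
subgroup with Lie algebra $[\fz,\fz]$. Let $N'$ and $N''$ be the
subgroups of $N$ corresponding to the positive roots with
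$\alpha(H_0)=0$ and with $\alpha(H_0)>0$, respectively. Then:
\begin{enumerate}
\item[(a)] $G'$ is semisimple with finite center and has the Iwasawa
decomposition $G'=K'\exp(\fa')N'$, where $K'=K\cap G'$. Thus
$X'=G'\cdot o$ is a symmetric space of rank $\dim\fa'$.
\item[(b)] Multiplication $N''\times N'\to N$ is a diffeomorphism, and
$dn=dn''\,dn'$.
\item[(c)] $G'$ commutes with $\exp\fa''$ and normalizes $N''$. Being
connected and semisimple, it preserves $dn''$.
\end{enumerate}
For $k\in K$ and $H''\in\fa''$ put
\[
 F(y)=\int_{N''}f(k\exp H''\,n''\cdot y)\,dn'',\qquad y\in X'.
\]
By (a) and (b), $F\in\D(X')$. By (b) and (c), its horocycle transform on
$X'$ is
\begin{equation}\label{eq:descent}
 \hat F(k',H')=\hat f(kk',H'+H''),\qquad k'\in K',\ H'\in\fa' .
\end{equation}

Let $U$ be the open neighborhood of $H_0$ in $\fa$ defined by the
conditions $|H|>R$ and $\alpha(H)>0$ for all roots $\alpha$ with
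$\alpha(H_0)>0$. If $|H'+H''|\leq r$, then $|H'|^2\leq r^2-|H''|^2$, and
this bound tends to $0$ as $H''\to H_0$. Hence there is a neighborhood
$U''$ of $H_0$ in $\fa''$ such that
\[
 H'\in\fa',\quad H''\in U'',\quad |H'+H''|\leq r
 \qquad\Longrightarrow\qquad H'+H''\in U .
\]
Take $H''\in U''$, let $H'$ lie in the open positive chamber of $\fa'$,
and put $H=H'+H''$. If $|H|>r$, then $H\notin S$. If $|H|\leq r$, then
$H\in U$, and the positive roots vanishing at $H_0$ satisfy
$\alpha(H)=\alpha(H')>0$; so $H\in\fa^+$ and $|H|>R$. In both cases the
right-hand side of \eqref{eq:descent} is zero for all $k'\in K'$.

Thus $F$ satisfies \eqref{eq:hyp} on $X'$ with $R=0$. By induction $F$
vanishes away from $o$, hence everywhere. Now \eqref{eq:descent} gives
$\hat f(k,H)=0$ for all $k\in K$ and all $H$ in the neighborhood
$\fa'+U''$ of $H_0$. This proves \eqref{eq:claim}, and with it the first
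conclusion. The second follows from \eqref{eq:dist}.
\end{proof}

\begin{remark}
The walls do require an argument. On the product $\HH^2\times\HH^2$ of
two hyperbolic planes, the transform of a point mass at $(x,o)$ is
carried by a root hyperplane, however distant $x$ may be. So
Theorem~\ref{th:main} does not extend to distributions of compact
support. In the proof, this is reflected in the step from $F=0$ away
from $o$ to $F=0$.
\end{remark}

\section{The X-ray transform in higher rank}

Assume $\ell>1$, and regard the flat $E=A\cdot o$ as a Euclidean vector
space with origin $o$. Take orthonormal vectors $e_1,e_2\in E$, and let
$\gamma_p$ be the geodesic $t\to pe_1+te_2$. For $f\in\D(X)$ put
\[
 J(p)=\int_K\int_{\OO(E)}\int_\RR f\big(k\cdot u\gamma_p(t)\big)\,dt\,du\,dk ,
\]
where $du$ and $dk$ are Haar measures of mass one. This is the mean of
the X-ray transform of $f$ over the geodesics at distance $p$ from $o$
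which lie in a maximal flat through $o$. In \cite{He05} the following
formula is reduced to the inversion formula for lines in $\RR^\ell$. One
can instead apply directly the classical computation for the plane,
which goes back to Radon \cite{Ra}.

\begin{theorem}[{\cite[Theorem~5.1]{He05}}]
For $f\in\D(X)$,
\[
 f(o)=-\frac1\pi\int_0^\infty J'(p)\,\frac{dp}{p}.
\]
\end{theorem}

\begin{proof}
The function $h(r)=\int_K\int_{\OO(E)}f(k\cdot u(re_1))\,du\,dk$ lies in
$\D(\RR)$, and $h(0)=f(o)$. Since $\OO(E)$ is transitive on spheres,
$J(p)=\int_\RR h(r)\,dt$ with $r=(p^2+t^2)^{1/2}$. Polar coordinates in
the half-plane $p>0$ give
\[
 \int_0^\infty J'(p)\,\frac{dp}{p}
 =\int_0^\infty\!\!\int_\RR\frac{h'(r)}{r}\,dt\,dp
 =\pi\int_0^\infty h'(r)\,dr=-\pi f(o). \qedhere
\]
\end{proof}

\section{The Fourier transform of an integrable function}

Let $B=K/M$, with invariant measure $db$ of mass one, and put
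$A(x,kM)=H$ when $x\in kN\exp H\cdot o$. The Fourier transform on $X$ is
\[
 \tilde f(\lambda,b)=\int_Xf(x)\,e^{(-i\lambda+\rho)(A(x,b))}\,dx .
\]
Write $C(\rho)$ for the convex hull of $W\rho$. The next result is due
to Helgason, Rawat, Sengupta and Sitaram. We use Harish-Chandra's
theorem that $\int_Be^{(\mu+\rho)(A(x,b))}\,db$ is a $W$-invariant
function of $\mu\in\fa^*$ \cite[Ch.~IV, Theorem~4.3]{He84}. As
$-\rho\in W\rho$, this integral equals $1$ for every $\mu\in W\rho$.

\begin{theorem}[{\cite[Theorem~8.1]{He05}}]
Let $f\in L^1(X)$. For almost every $b\in B$ the following hold.
\begin{enumerate}
\item[(i)] The integral $\tilde f(\lambda,b)$ converges absolutely for
all $\lambda\in\fa^*+iC(\rho)$, and is holomorphic in the interior of
this tube.
\item[(ii)] As $\xi\to\infty$ in $\fa^*$, $\tilde f(\xi+i\eta,b)$ tends
to $0$ uniformly in $\eta\in C(\rho)$.
\end{enumerate}
\end{theorem}

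\begin{proof}
Put $\Phi_b(x)=|f(x)|\sum_{s\in W}e^{(s\rho+\rho)(A(x,b))}$. Then
$\int_B\int_X\Phi_b\,dx\,db=|W|\,\|f\|_1$, so $\Phi_b\in L^1(X)$ for
almost every $b$. Fix such a point $b=kM$. Convexity of the exponential
gives $e^{\eta}\leq\sum_se^{s\rho}$ on $\fa$ for $\eta\in C(\rho)$. Thus
$\Phi_b$ dominates the integrand of $\tilde f(\lambda,b)$ throughout the
tube, and (i) follows.

By Fubini's theorem, $\xi\to\tilde f(\xi+i\eta,b)$ is the Euclidean
Fourier transform of $F_\eta=e^{\eta+\rho}\hat f(k,\cdot)\in L^1(\fa)$.
By dominated convergence, $\eta\to F_\eta$ is continuous from $C(\rho)$
to $L^1(\fa)$. The Euclidean Fourier transform maps $L^1(\fa)$
continuously into the space $C_0(\fa^*)$ of continuous functions
vanishing at infinity. The transforms of the $F_\eta$ therefore form a
compact subset of $C_0(\fa^*)$, and the members of such a set tend to
$0$ uniformly at infinity.
\end{proof}

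\begin{thebibliography}{99}

\bibitem{GQ} F.~Gonzalez and E.~T.~Quinto, Support theorems for Radon
transforms on higher rank symmetric spaces, \emph{Proc. Amer. Math.
Soc.} \textbf{122} (1994), 1045--1052.

\bibitem{He65} S.~Helgason, The Radon transform on Euclidean spaces,
compact two-point homogeneous spaces and Grassmann manifolds, \emph{Acta
Math.} \textbf{113} (1965), 153--180.

\bibitem{He73} S.~Helgason, The surjectivity of invariant differential
operators on symmetric spaces I, \emph{Ann. of Math.} \textbf{98}
(1973), 451--479.

\bibitem{He84} S.~Helgason, \emph{Groups and Geometric Analysis},
Academic Press, 1984.

\bibitem{He05} S.~Helgason, The Abel, Fourier and Radon transforms on
symmetric spaces, arXiv:math/0506049 (2005).

\bibitem{He10} S.~Helgason, Support theorems for horocycles on
hyperbolic spaces, arXiv:1008.0841 (2010).

\bibitem{Kn} A.~W.~Knapp, \emph{Lie Groups Beyond an Introduction}, 2nd
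ed., Birkh\"auser, 2002.

\bibitem{Ku} J.~J.~Kuit, Radon transformation on reductive symmetric
spaces: support theorems, \emph{Adv. Math.} \textbf{240} (2013),
427--483; arXiv:1011.5780.

\bibitem{Ra} J.~Radon, \"Uber die Bestimmung von Funktionen durch ihre
Integralwerte l\"angs gewisser Mannigfaltigkeiten, \emph{Ber. Verh.
S\"achs. Akad. Wiss. Leipzig} \textbf{69} (1917), 262--277.

\bibitem{St} R.~S.~Strichartz, Radon inversion---variations on a theme,
\emph{Amer. Math. Monthly} \textbf{89} (1982), 377--384, 420--423.

\end{thebibliography}

\end{document}
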